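\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}

\title{Mean Distance Bounds from the Randi\'c Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Randi\'c index} of a graph is the sum of $1/\sqrt{d(u)d(v)}$ over its edges $uv$. We prove that the mean distance of a connected graph never exceeds its Randi\'c index, as Fajtlowicz conjectured in 1988. The bound holds even for the smaller harmonic index, where it is attained exactly by the stars. We also prove the sharper conjecture of Caporossi and Hansen for all graphs with at least $10^5$ vertices. The main tool is a surgery on distance levels, which bounds the three distances among any three vertices.
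\end{abstract}

\section{Introduction}

This paper compares distances in a graph with sums that depend only on degrees. Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices, degrees $d(v)$ and maximum degree $\Delta$. Its \emph{mean distance} is $\mu(G):=\binom n2^{-1}\sum_{\{u,v\}\subseteq V}\dist(u,v)$. Its \emph{Randi\'c index} and \emph{harmonic index} are
$$R(G):=\sum_{uv\in E}\frac1{\sqrt{d(u)d(v)}},\qquad H(G):=\sum_{uv\in E}\frac2{d(u)+d(v)}.$$
The arithmetic-geometric mean inequality gives $H\le R$.

The inequality $\mu\le R$ is one of the early conjectures of Fajtlowicz's program Graffiti~\cite{Faj}. Caporossi \& Hansen~\cite{CH} later conjectured that the star minimizes $R-\mu$ among graphs of given order; that it minimizes $R$ is a theorem of Bollob\'as \& Erd\H{o}s~\cite{BE}. Li \& Shi~\cite{LS} proved $\mu\le R$ for graphs with $n\ge15$ and minimum degree at least $n/5$, and Cygan, Pilipczuk \& \v{S}krekovski~\cite{CPS} proved it for trees. For general graphs, the closest results we know of concern the diameter $D$. Dvo\v{r}\'ak, Lidick\'y \& \v{S}krekovski~\cite{DLS} proved $R\ge D/2$, and Yang \& Lu~\cite{YL} found the best additive constant in that bound.

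We prove Fajtlowicz's conjecture in a stronger form, which is tight for every $n$:

\begin{theorem}\label{thm:main}
Every connected graph $G$ on at least two vertices satisfies $\mu(G)\le H(G)\le R(G)$. Moreover, $\mu(G)=H(G)$ if and only if $G$ is a star.
\end{theorem}

The same method gives the Caporossi--Hansen conjecture for large graphs. We do not settle that conjecture for $n<10^5$.

\begin{theorem}\label{thm:CH}
If $n\ge10^5$, then $R(G)-\mu(G)\ge\sqrt{n-1}+\frac2n-2$, with equality if and only if $G$ is a star.
\end{theorem}

It is tempting to pass to a spanning tree, since this cannot decrease $\mu$. But it may increase $R$ by an unbounded factor. To see this, take $K_{t,t^2}$ and attach a leaf to each vertex of the larger side. This graph has $R=O(t^{3/2})$, while all its spanning trees have $R=\Omega(t^2)$. The diameter bounds are not enough either, as they give only $\mu\le2R$.

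Our approach comes from Fulek, Mori\'c \& Pritchard~\cite{FMP}, who bounded the diameter of a planar graph by $\frac52\sum_v1/d(v)$. They arrange the graph in distance levels, cut it at levels that are cliques, and weigh the change in the degree sum against the change in distance. We complete levels of arbitrary size to cliques and cut at all of them, and we grow the levels from three vertices at once (Section~\ref{sec:initial}). Applied to one block at a time, the resulting bound is strong enough to control the mean distance (Sections~\ref{sec:main} and~\ref{sec:CH}).

\section{A Three-Point Bound from Surgery}\label{sec:initial}

Surgery changes degrees, so in this section we replace the degrees by fixed labels. A \emph{labelled graph} $B$ is a graph with a linear order on its vertices and integer labels $d(v)\ge3$, such that $d(u)\ge d(v)$ whenever $u$ is above $v$. Let $b(v)$ be the number of neighbours of $v$ that are above $v$, and define
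$$\varphi_d(j):=\max\Bigl\{\frac1d,\,1-\frac jd\Bigr\},\qquad \cost(B):=\sum_{v\in V(B)}\varphi_{d(v)}(b(v)).$$
The \emph{perimeter} of three vertices, not necessarily distinct, is $\per(u,v,w):=\dist(u,v)+\dist(v,w)+\dist(w,u)$. Let $P(B)$ be the largest perimeter in $B$.

\begin{theorem}\label{thm:three}
Every connected labelled graph satisfies $P(B)\le3\cost(B)-2$.
\end{theorem}

Before the proof we derive a corollary and give examples. For a set $X$ of vertices, let $\Gamma(X)$ be the cost of the complete graph on $X$. Adding edges never increases the cost, so $\cost(B)\ge\Gamma(V(B))$. The highest four vertices of $X$, as far as they exist, contribute at least $1,\frac23,\frac13,\frac14$ to $\Gamma(X)$. Hence $\Gamma(X)=1$ if $|X|=1$, and
\begin{equation}\label{eq:small}
\Gamma(X)\ge\tfrac53\ \text{ if }|X|=2,\qquad \Gamma(X)\ge2\ \text{ if }|X|=3,\qquad \Gamma(X)\ge\tfrac94\ \text{ if }|X|\ge4.
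\end{equation}

\begin{corollary}\label{cor:three}
Every 2-connected labelled graph satisfies $P(B)\le\frac{19}5(\cost(B)-1)$.
\end{corollary}
\begin{proof}
Put $f=\cost(B)-1$. A triangle has $P=3$ and $f\ge1$. Otherwise $f\ge\frac54$ by \eqref{eq:small}, so $P\le3f+1\le\frac{19}5f$.
\end{proof}

Neither constant in Theorem~\ref{thm:three} can be improved. Give every vertex label 3. A path with $\ell$ edges then has cost $1+\frac23\ell$ and $P=2\ell$. The graph $K_{1,1,3}$, with its two dominating vertices on top, has cost $\frac83$ and $P=6$.

The proof uses three claims. The first lets us cut a graph along a clique.

\begin{claim}[Surgery]\label{claim:surgery}
Let $B=B_1\cup B_2$ be a labelled graph, where $S=V(B_1)\cap V(B_2)$ is a clique in both $B_1$ and $B_2$. Then $\cost(B)\ge\cost(B_1)+\cost(B_2)-\Gamma(S)$.
\end{claim}
\begin{proof}
A vertex outside $S$ contributes equally to the two sides. Suppose $v\in S$ has $i$, $j$ and $k$ higher neighbours in $S$, $V(B_1)\setminus S$ and $V(B_2)\setminus S$ respectively. Since $\varphi=\varphi_{d(v)}$ is convex, $\varphi(i+j+k)\ge\varphi(i+j)+\varphi(i+k)-\varphi(i)$.
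\end{proof}

For a nonempty set $Z$, list its labels from the top down as $d_1\ge d_2\ge\cdots$, and let $h=h(Z)$ be the largest $i$ with $d_i\ge i$. Then $d_i\ge h$ for $i\le h$, and $d_i\le h$ for $i>h$. Consequently the $i$th vertex contributes $1-(i-1)/d_i$ to $\Gamma(Z)$ if $i\le h$, and it contributes $1/d_i$ if $i>h$.

\begin{claim}\label{claim:increment}
Let $S\subseteq Z$ and $h=h(Z)$. Then $h\,(\Gamma(Z)-\Gamma(S))\ge|Z\setminus S|$. If $|S|<2h/3$, then
$$h\,(\Gamma(Z)-\Gamma(S))\ge|Z\setminus S|+\binom{h-|S|}2.$$
\end{claim}
\begin{proof}
Delete the $j$th vertex of $Z$. The contribution of the $i$th vertex rises by $1/d_i$ if $j<i\le h$, and is unchanged for all other $i\ne j$. So if $j>h$, then $\Gamma$ drops by $1/d_j\ge1/h$. If $j\le h$, it drops by
$$1-\frac{j-1}{d_j}-\sum_{i=j+1}^h\frac1{d_i}\ge1-\frac{h-1}h=\frac1h.$$
Deleting a vertex cannot increase $h(\cdot)$, so repeating this step proves the first statement.

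Now let $|S|<2h/3$. The $i$th highest vertex of $S$ has label between 3 and $d_i$. It therefore contributes at most $\max\{\frac13,1-(i-1)/d_i\}=1-(i-1)/d_i$ to $\Gamma(S)$, which is what the $i$th vertex of $Z$ contributes to $\Gamma(Z)$. The remaining vertices of $Z$ contribute at least
$$\sum_{i=|S|+1}^h\frac{h-i+1}h+\frac{|Z|-h}h=\frac1h\Bigl(|Z\setminus S|+\binom{h-|S|}2\Bigr).\qedhere$$
\end{proof}

In particular $\Gamma$ is increasing. The third claim says that each level costs $\frac23$, up to a potential that telescopes. This potential does the job of the shortest-path computation in~\cite{FMP}. Put $\psi(X):=\Gamma(X)/3$ if $|X|\ge2$, and $\psi(X):=\frac29$ if $|X|=1$. Note that $\psi\le\Gamma/3$ in both cases.

\begin{claim}\label{claim:level}
If $X$ and $Y$ are disjoint and nonempty, then $\Gamma(X\cup Y)-\Gamma(Y)\ge\frac23+\psi(X)-\psi(Y)$.
\end{claim}
\begin{proof}
Write $Z=X\cup Y$, $x=|X|$, $y=|Y|$, $\alpha=\Gamma(Z)-\Gamma(Y)$ and $\beta=\Gamma(Z)-\Gamma(X)$. After multiplying by 3, the claim reads
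$$2\alpha+\beta\ge2-\tfrac13\mathbf 1_{x=1}+\tfrac13\mathbf 1_{y=1}.$$
Four cases follow directly from \eqref{eq:small} and Claim~\ref{claim:increment}:
\begin{itemize}
\item if $(x,y)=(1,1)$, then $\alpha=\beta\ge\frac23$;
\item if $(x,y)=(2,1)$, then $\alpha\ge1$ and $\beta\ge\frac13$;
\item if $(x,y)=(1,2)$, then $\alpha\ge\frac13$ and $\beta\ge1$;
\item if $x\ge3$ and $y=1$, then $\alpha\ge\frac54$ and $\beta\ge0$.
\end{itemize}
In the other cases $y\ge2$, and we show $2\alpha+\beta\ge2$. Let $h=h(Z)$. Claim~\ref{claim:increment} gives $h\alpha\ge x$ and $h\beta\ge y$, so we may assume $2x+y<2h$. Then the second part of Claim~\ref{claim:increment} applies to the smaller of $X$ and $Y$.

{\bf Case} $x\ge y\ge2$. Put $j=h-y$. Since $(j-1)(j-2)\ge0$,
$$h(2\alpha+\beta)\ge2x+j(j-1)+y\ge2y+j(j-1)+2\ge2y+2j=2h.$$

{\bf Case} $x<y$ and $y\ge3$. Put $j=h-x$. Since $(j-2)(j-3)\ge0$,
$$h(2\alpha+\beta)\ge2x+3+\tbinom j2\ge2x+2j=2h.\qedhere$$
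\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $u_1,u_2,u_3$ have perimeter $p$. Define $g_1,g_2,g_3\ge0$ by $g_j+g_k=\dist(u_j,u_k)$ for $j\ne k$. These numbers sum to $p/2$. They are all integers if $p$ is even, and all halves of odd integers if $p$ is odd. Put $\ell_j=\lfloor g_j\rfloor$. Let the level $V^j_i$ consist of the vertices at distance $i$ from $u_j$; it is nonempty for $0\le i\le\ell_j$. Finally, put
$$X_j=V^j_{\ell_j},\qquad Z=\{v:\dist(v,u_j)\ge\ell_j\text{ for }j=1,2,3\}.$$
By the triangle inequality, $Z$ and the levels $V^j_i$ with $i<\ell_j$ partition $V(B)$, and each $X_j$ lies in $Z$. If $p$ is odd, the sets $X_j$ are also pairwise disjoint.

Add edges so that $Z$ and all sets $V^j_i\cup V^j_{i+1}$ with $0\le i<\ell_j$ become cliques. These cliques contain every edge of $B$. Their union can be built from $Z$ by attaching the other cliques one at a time, in order of decreasing $i$ for each $j$. At each step the new clique meets the earlier ones in exactly $V^j_{i+1}$. Claims~\ref{claim:surgery} and~\ref{claim:level}, together with $\psi(V^j_0)=\frac29$, give
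\begin{align*}
\cost(B)&\ge\Gamma(Z)+\sum_{j=1}^3\sum_{i=0}^{\ell_j-1}\bigl(\Gamma(V^j_i\cup V^j_{i+1})-\Gamma(V^j_{i+1})\bigr)\\
&\ge\frac23(\ell_1+\ell_2+\ell_3)+\frac23+\Bigl(\Gamma(Z)-\sum_{j=1}^3\psi(X_j)\Bigr).
\end{align*}
The last bracket is nonnegative, because $\psi(X_j)\le\Gamma(Z)/3$. This proves $\cost(B)\ge(p+2)/3$ for even $p$.

For odd $p$ we have $\ell_1+\ell_2+\ell_3=(p-3)/2$, so the bracket must be at least 1. Let $Y=X_1\cup X_2$. Adding Claim~\ref{claim:level} for $(X_1,X_2)$ and for $(X_2,X_1)$ gives $2\Gamma(Y)\ge\Gamma(X_1)+\Gamma(X_2)+\frac43$. Applying the claim to $(X_3,Y)$ now gives
$$\Gamma(Z)\ge\Gamma(X_3\cup Y)\ge\tfrac23\Gamma(Y)+\tfrac23+\psi(X_3)\ge\sum_{j=1}^3\psi(X_j)+\tfrac{10}9.\qedhere$$
\end{proof}

\section{Proof that $\mu(G)\le H(G)$ for Connected Graphs}\label{sec:main}

We work with an index introduced in~\cite{DLS},
$$R'(G):=\sum_{uv\in E}\frac1{\max\{d(u),d(v)\}},\qquad\text{and put}\qquad F:=R'(G)-1.$$
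No constant factor can be lost along the way. Indeed, take a path on $q\ge3$ vertices and attach $t$ leaves to each end. This graph has $R'=(q+1)/2$, and as $t\to\infty$ we have $\mu\to(q+3)/2$ and $H\to(q+5)/2$. The proof has the following steps.
\begin{itemize}
\item We bound $H$ and $R$ from below in terms of $F$, $n$ and $\Delta$.
\item We delete some edges, and divide $F$ among the blocks that remain. Theorem~\ref{thm:three} bounds the perimeters in a block by its share.
\item We move each vertex one step towards a vertex of maximum degree. This bounds $\mu$ by the mean distance of a star plus a weighted mean distance $M$.
\item Every block except at most one contributes at most a quarter of its largest perimeter to $M$. This gives the key estimate $M\le F+\frac13$ (Theorem~\ref{thm:key}).
\item A short computation finishes the proof.
\end{itemize}

\subsection{Preliminaries}

A star has $\mu=H=2-\frac2n$ and $R=\sqrt{n-1}$. This covers $n=2$, so assume from now on that $n\ge3$, and hence $\Delta\ge2$. Put
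$$N:=n-2,\qquad k:=n-1-\Delta.$$

\begin{proposition}\label{prop:indices}
The quantity $1+\lambda N+(1-2\lambda)F$ is at most $H(G)$ when $\lambda=1/(1+\Delta)$, and at most $R(G)$ when $\lambda=1/(1+\sqrt\Delta)$.
\end{proposition}
\begin{proof}
For an edge whose ends have degrees $a\le b$, we have $b/a\le\Delta$ and
$$\frac2{a+b}=\frac1b+\frac{1/a-1/b}{1+b/a},\qquad\frac1{\sqrt{ab}}=\frac1b+\frac{1/a-1/b}{1+\sqrt{b/a}}.$$
The sum of $1/a+1/b$ over all edges is $n$, so the sum of $1/a-1/b$ is $n-2R'$. Each index is therefore at least $R'+\lambda(n-2R')$, for its own value of $\lambda$.
\end{proof}

\subsection{Sources and Blocks}

Order $V$ so that higher vertices have larger or equal degree, and let $z$ be the highest vertex. A \emph{source} is a vertex with no lower neighbour. Sources are pairwise nonadjacent, and $z$ is not a source. The idea that such vertices can be discarded without increasing $R'$ is from~\cite{DLS}. We need to keep them, so we discard only some of their edges.

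Let $K$ be the subgraph induced by the non-sources, and let $c$ be its number of components. Write $d^-(e)$ for the degree in $G$ of the lower end of an edge $e$. Charge each term of $R'$ to the higher end of its edge. A vertex $v$ with $b(v)$ higher neighbours receives $1-b(v)/d(v)$, which is zero for a source. All higher neighbours of any vertex lie in $K$, so
\begin{equation}\label{eq:core}
R'(G)=|V(K)|-\sum_{e\in E(K)}\frac1{d^-(e)}.
\end{equation}

Contract each component of $K$ to a node. In the resulting connected multigraph, the edges from $z$ to sources form a star. Extend this star to a spanning tree $S$, and let $G'$ be the spanning subgraph of $G$ with edge set $E(K)\cup E(S)$. Then $G'$ is connected, $z$ has degree $\Delta$ in $G'$, and every edge of $S$ is a bridge of $G'$. Since $\mu(G)\le\mu(G')$, \emph{all distances from now on are measured in $G'$}.

Let $G^\circ$ be obtained from $G'$ by deleting the sources that are leaves of $G'$. By a \emph{block} we mean a bridge or a maximal 2-connected subgraph of $G^\circ$. Every 2-connected block lies in $K$. Define the \emph{share} of a block $B$ by
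$$f(B):=\frac12\ \text{ if $B$ is a bridge},\qquad f(B):=|V(B)|-1-\sum_{e\in E(B)}\frac1{d^-(e)}\ \text{ otherwise}.$$

\begin{proposition}\label{prop:shares}
We have $\sum_Bf(B)\le F$. Every 2-connected block satisfies $P(B)\le3f(B)+1$ and $P(B)\le\frac{19}5f(B)$.
\end{proposition}
\begin{proof}
The lower end of an edge $e$ of $K$ has both a higher and a lower neighbour in $G$, so $1-1/d^-(e)\ge\frac12$. The numbers $|V(B)|-1$, over the blocks lying in $K$, sum to $|V(K)|-c$. By \eqref{eq:core}, these blocks have total share at most $R'-c$.

Suppose $G^\circ$ contains $j$ sources. Then it contains $c+j-1$ edges of $S$, and each of these sources meets at least two of them. As sources are nonadjacent, $2j\le c+j-1$. So there are at most $2(c-1)$ such edges, with total share at most $c-1$. This proves the first statement.

Let $B$ be a 2-connected block. Its lowest vertex has at least two higher neighbours in $B$, and a lower neighbour in $G$. Hence every vertex of $B$ has degree at least 3 in $G$, and these degrees make $B$ a labelled graph. No vertex $v$ of $B$ is a source, so $v$ has at most $d(v)-1$ higher neighbours. It follows that $\cost(B)=f(B)+1$. Now apply Theorem~\ref{thm:three} and Corollary~\ref{cor:three}.
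\end{proof}

\subsection{Moving the Vertices Inward}

Let $T$ be a breadth-first search tree of $G'$ rooted at $z$. Then
$$\nu(v):=\frac{d_T(v)-1}N$$
is a probability distribution. Its support is the vertex set of the subtree $T^\circ$ formed by the non-leaves of $T$. We have $z\in V(T^\circ)$ and $T^\circ\subseteq G^\circ$. It helps to regard $\nu$ as $N$ equal units of mass. Each vertex of $T^\circ$ holds at least one unit, and exactly $N-(\Delta-1)=k$ units lie away from $z$. Define
$$M:=\sum_{u,v\in V}\nu(u)\nu(v)\dist(u,v),$$
where the sum is over ordered pairs. For trees, the next bound is an identity, which also follows from the formulas of Gutman~\cite{Gut}.

\begin{proposition}\label{prop:inward}
We have $\mu(G)\le2-\frac2n+\theta M$, where $\theta:=\frac{(n-2)^2}{n(n-1)}<1$.
\end{proposition}
\begin{proof}
For $v\ne z$, let $v'$ be the parent of $v$ in $T$. Put $\sigma=\sum_{v\ne z}\dist(z,v')$, and let $A$ be the sum of $\dist(u',v')$ over the two-element subsets $\{u,v\}$ of $V\setminus\{z\}$. For each such subset, $\dist(u,v)\le\dist(u',v')+2$. If $u$ is an ancestor of $v$, then in fact $\dist(u,v)=\dist(u',v')$, and there are exactly $\sigma$ subsets of this kind. The distances from $z$ sum to $n-1+\sigma$. Therefore
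$$\tbinom n2\mu(G')\le(n-1+\sigma)+A+(n-1)(n-2)-2\sigma=(n-1)^2+A-\sigma.$$
The list $(v')_{v\ne z}$ contains $z$ exactly $d_T(z)$ times, and every other vertex $w$ exactly $d_T(w)-1$ times. Removing one copy of $z$ lowers the sum of its pairwise distances from $A$ to $A-\sigma$, and leaves the $N$ units of $\nu$. Hence $A-\sigma=N^2M/2$.
\end{proof}

For an edge $e$ of $T^\circ$, let $q_e\le\frac12$ be the mass of the lighter component of $T^\circ-e$. Distances in $T^\circ$ are at least those in $G'$, and $T^\circ$ has at most $k$ edges, so
\begin{equation}\label{eq:tree}
M\le\sum_{e\in E(T^\circ)}2q_e(1-q_e)\le\frac k2.
\end{equation}

\subsection{First Analysis of the Blocks}

For a block $B$ and a vertex $v$ of $G^\circ$, let $\pi_B(v)$ be the vertex of $B$ nearest to $v$. Let $\nu_B$ be the image of $\nu$ under $\pi_B$, and let $M_B$ be the expected distance between two independent samples from $\nu_B$. Splitting a shortest path at its articulation vertices gives $\dist(u,v)=\sum_B\dist(\pi_B(u),\pi_B(v))$. Hence
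$$M=\sum_BM_B.$$
Call $B$ \emph{central} if $\nu_B(v)<\frac12$ for all $v\in V(B)$. A bridge is never central.

\begin{claim}\label{claim:central}
At most one block is central. If $\Delta\ge n/2$, then no block is central.
\end{claim}
\begin{proof}
Let $B$ and $B'$ be distinct blocks. Then $\pi_B$ maps all of $B'$ to one vertex $v$, and $\pi_{B'}$ maps all of $B$ to one vertex $v'$. Every vertex $w$ satisfies $\pi_B(w)=v$ or $\pi_{B'}(w)=v'$. So $\nu_B(v)+\nu_{B'}(v')\ge1$, and the two blocks are not both central. If $\Delta\ge n/2$, then $\nu(z)\ge\frac12$, which gives the second statement.
\end{proof}

\begin{claim}\label{claim:quarter}
Every block has $M_B\le P(B)/3$. If $B$ is not central, then $M_B\le P(B)/4$.
\end{claim}
\begin{proof}
Three independent samples from $\nu_B$ have expected perimeter $3M_B$, which proves the first bound. For the second, let $\nu_B(w)=1-q$ with $q\le\frac12$. We may assume $q>0$. Let $U,U'$ be independent samples from $\nu_B$, each conditioned to differ from $w$. Then
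\begin{align*}
M_B&=2q(1-q)\,\E\dist(w,U)+q^2\,\E\dist(U,U')\\
&=q(1-2q)\,\E\per(w,U,U)+q^2\,\E\per(w,U,U')\le q(1-q)P(B)\le P(B)/4.\qedhere
\end{align*}
\end{proof}

Put $\eta:=\frac13$ if $\Delta<n/2$, and $\eta:=0$ otherwise.

\begin{theorem}\label{thm:key}
We have $M\le F+\eta$.
\end{theorem}
\begin{proof}
We combine Claim~\ref{claim:quarter} with Proposition~\ref{prop:shares}. A bridge has $M_B\le\frac12=f(B)$. A 2-connected block that is not central has $M_B\le\frac{19}{20}f(B)$. A central block has $M_B\le f(B)+\frac13$. Sum over the blocks, using Claim~\ref{claim:central}.
\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k=0$. Since $F\ge0$, Proposition~\ref{prop:indices} gives $H\ge2-\frac2n$. The diameter of $G$ is at most 2, so $\mu=2-|E|/\binom n2\le2-\frac2n$, with equality only for a star.

Now let $k>0$; we show that $H>\mu$. Put $\lambda=1/(1+\Delta)\le\frac13$, and note that $1+\lambda N-(2-\frac2n)=\lambda kN/n$. Propositions~\ref{prop:indices} and~\ref{prop:inward} and Theorem~\ref{thm:key} give
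$$H-\mu\ge L(M)-(1-2\lambda)\eta,\qquad\text{where}\quad L(x):=\frac{\lambda kN}n+(1-2\lambda-\theta)x.$$
The function $L$ is affine, so by \eqref{eq:tree} it is enough to show that $L(0)$ and $L(k/2)$ both exceed $(1-2\lambda)\eta$. We have
$$L(0)=\frac{\lambda kN}n>0,\qquad L(k/2)=\frac kn\Bigl(\frac{3n-4}{2(n-1)}-2\lambda\Bigr)\ge\frac kn\Bigl(\frac54-2\lambda\Bigr)>0.$$
This settles the case $\eta=0$. If $\eta=\frac13$, then $n\ge5$ and $k\ge(n-1)/2\ge\Delta$. Hence $\lambda k\ge\frac23$, $N/n\ge\frac35$ and $k/n\ge\frac25$. So $L(0)\ge\frac25$ and $L(k/2)\ge\frac12-\frac45\lambda$, and both exceed $\frac13(1-2\lambda)$.
\end{proof}

\section{Proof that Large Stars Minimize $R(G)-\mu(G)$}\label{sec:CH}

We keep the notation of Section~\ref{sec:main}. For Theorem~\ref{thm:CH} we need to improve Theorem~\ref{thm:key} when $M$ is of order $n$. The improvement comes from the fact that $\nu$ has connected support, which forces part of the mass to be spread along paths.

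\subsection{Second Analysis of the Blocks}

\begin{claim}\label{claim:count}
For $0<q\le\frac12$, at most $(1-2q)N+1$ edges of $T^\circ$ have $q_e\ge q$. Moreover, $M\le\frac N3+\frac12$ and $M\le k(k+1)/N$.
\end{claim}
\begin{proof}
Suppose there are $j\ge1$ such edges, and contract all the others. We get a tree with $j+1$ nodes. Each node holds at least one unit, and each leaf holds at least $qN$ units. So $2qN+j-1\le N$, as required. Now \eqref{eq:tree} gives
$$M\le\int_0^{1/2}2(1-2q)\bigl((1-2q)N+1\bigr)\,dq=\frac N3+\frac12.$$
Finally, among the $k$ units away from $z$, the $i$th nearest is within distance $i$ of $z$. Hence $M\le2\sum_v\nu(v)\dist(z,v)\le k(k+1)/N$.
\end{proof}

\begin{claim}\label{claim:bonus}
Every block satisfies $P(B)\ge3M_B+M_B^2/(2N)$.
\end{claim}
\begin{proof}
Let $U,U'$ be independent samples from $\nu_B$, and put $\rho(u)=\E\dist(u,U)$ for $u\in V(B)$. Averaging $\per(u,U,U')$ and $\per(u,v,U)$ gives
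$$2\rho(u)+M_B\le P(B),\qquad\dist(u,v)+\rho(u)+\rho(v)\le P(B).$$
Writing $x_+=\max\{x,0\}$, we deduce that $P(B)-\dist(u,v)-\rho(u)-\rho(v)\ge(M_B-\dist(u,v))_+$. Averaging once more,
$$P(B)-3M_B\ge\E\,(M_B-\dist(U,U'))_+.$$
The map $\pi_B$ sends adjacent vertices to equal or adjacent vertices, so the support of $\nu_B$ is connected. It contains two vertices at distance at least $M_B$, so it has at least $M_B+1$ vertices. Each of them has mass at least $1/N$. Given any $u$ in the support, we can list the support as $u=v_0,v_1,\dots$ with $\dist(u,v_i)\le i$. The last expectation is therefore at least $\frac1N\sum_{i\ge0}(M_B-i)_+\ge M_B^2/(2N)$.
\end{proof}

\begin{proposition}\label{prop:gain}
If $0<\tau\le\frac1{19}$, then
$$(1+\tau)M-F\le\frac\tau2\bigl(\sqrt\tau N+1\bigr)+\frac32\tau^2N+\frac13.$$
\end{proposition}
\begin{proof}
We bound the \emph{excess} $(1+\tau)M_B-f(B)$ of each block. A 2-connected block that is not central has $M_B\le\frac{19}{20}f(B)$, so its excess is at most zero. By Claim~\ref{claim:bonus} and Proposition~\ref{prop:shares}, the central block, if there is one, has excess at most
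$$\tau M_B-\frac{M_B^2}{6N}+\frac13\le\frac32\tau^2N+\frac13.$$
A bridge with mass $\frac12-\delta$ on its lighter side has $M_B=\frac12-2\delta^2$, so its excess is at most $\frac\tau2-2\delta^2$. If the excess is positive, the bridge is an edge $e$ of $T^\circ$ with $q_e\ge(1-\sqrt\tau)/2$. By Claim~\ref{claim:count} there are at most $\sqrt\tau N+1$ such edges.
\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
Put $r=\sqrt{n-1}>316$ and $s=\sqrt\Delta$, so that $N=r^2-1$ and $k=r^2-s^2$. If $k=0$, then Proposition~\ref{prop:indices} gives $R\ge r$, and $\mu\le2-\frac2n$ with equality only for a star. So let $k>0$. By Propositions~\ref{prop:indices} and~\ref{prop:inward}, the quantity $(1+s)\bigl(R-\mu-(r+\frac2n-2)\bigr)$ is at least
\begin{equation}
(r-1)(r-s)+(s-1)(F-M)-2M.\tag{$\ast$}\label{eq:star}
\end{equation}
We show that \eqref{eq:star} is positive.

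{\bf Case} $k+1\le0.24N$. Here $\Delta\ge n/2$, so $F\ge M$ by Theorem~\ref{thm:key}. By Claim~\ref{claim:count},
$$2M\le0.48k<\frac{r-1}{2r}\,k\le\frac{r-1}{r+s}\,k=(r-1)(r-s).$$

{\bf Case} $s\le r/4$. By Theorem~\ref{thm:key} and Claim~\ref{claim:count}, \eqref{eq:star} is at least
$$\frac34r(r-1)-\frac r{12}-\frac23r^2-1=\frac{r^2-10r-12}{12}>0.$$

{\bf Case} $k+1>0.24N$ and $s>r/4$. The first condition gives $s^2<0.76r^2+1.24$, so $s<0.872r$. The second gives $s>79$. Put $\tau=2/(s-1)<\frac1{39}$. The last two terms of \eqref{eq:star} sum to $(s-1)(F-(1+\tau)M)$. By Proposition~\ref{prop:gain}, \eqref{eq:star} is therefore at least $N$ times
$$\frac{r-s}{r+1}-\bigl(\sqrt\tau+3\tau\bigr)-\frac{s+2}{3N}.$$
We have $(s+2)/(3N)<0.002$. If $s\le3r/4$, then $\frac{r-s}{r+1}>0.249$ and $\sqrt\tau+3\tau<0.238$. If $s>3r/4$, then $\tau<\frac1{118}$, so $\sqrt\tau+3\tau<0.118$, while $\frac{r-s}{r+1}>0.127$. In both situations the expression is positive.
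\end{proof}

\section{Conclusion}

Our bounds rest on two facts: the cost of a labelled graph behaves well when the graph is cut along distance levels, and in all blocks but one the mean distance is at most a quarter of the largest perimeter. Together they give $\mu<R'+\frac43$, and the example opening Section~\ref{sec:main} shows that $\frac43$ cannot be replaced by anything below 1. We do not know whether $\mu\le R'+1$ always holds.

The Caporossi--Hansen conjecture remains open for $n<10^5$. We have not optimized this threshold. Removing it would need estimates that lose almost nothing, since the paths on 4 to 8 vertices are all within $0.02$ of equality.

\end{document}
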